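\documentclass[10pt]{llncs}
\usepackage{enumerate,amsmath,amssymb}

\newcommand{\bA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\bH}{\mathcal{H}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\Start}{\mathrm{Start}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\dd}{{\dagger}}
\renewcommand{\qed}{$\Box$}
\renewenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill\qed\par\bigskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}\ }{\hfill\qed\par\bigskip}

\begin{document}

\title{The Degrees of Constraint Satisfaction\\ with Counting Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider constraint satisfaction problems with counting quantifiers
$\exists^{\geq j}$, where $j$ is drawn from a fixed finite set $X$. For every
$X\neq\{1\}$ we determine, up to polynomial-time Turing equivalence, exactly
which complexities arise from finite templates.

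\quad For $X=\{1,\ldots,j\}$ with $j\geq 2$ they are those of the downward
self-reducible languages, and all of them arise from digraphs. Hence the
P/NP-hard dichotomy known for $\exists$ and $\exists^{\geq 2}$ on undirected
graphs fails on digraphs unless P${}={}$NP, and every level of the polynomial
hierarchy occurs.

\quad For every other $X$, including $X=\{2\}$, each problem in Pspace occurs.

\quad Finally, we observe that bounded use of $\exists^{\geq 2}$ retains a
dichotomy on all finite templates.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} CSP$(\bB)$ asks whether an
existentially quantified conjunction of atoms is true on a fixed finite
structure $\bB$, the template. Bulatov \cite{Bulatov} and Zhuk \cite{ZhukCSP}
proved that it is always in P or NP-complete. Admitting universal quantifiers
gives the \emph{quantified} problem QCSP$(\bB)$. Here further complexities
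appear \cite{Monsters}, but each problem is either in $\Pi^{\rm P}_2$ or
Pspace-complete \cite{ZhukQCSP}.

Madelaine, Martin and Stacho \cite{MMS} introduced the problem $X$-CSP$(\bB)$,
whose sentences use the \emph{counting quantifiers} $\exists^{\geq j}$ for
$j\in X$. They classified it on cycles, and in almost all cases on cliques, as
being in L, NP-complete or Pspace-complete. They also classified all undirected
graphs for sentences with a bounded block of quantifiers $\exists^{\geq 2}$
followed by existential ones. Martin and Stacho \cite{MS} settled the outstanding
cliques and removed the restriction on the prefix: for an undirected graph $\bH$,
the problem $\{1,2\}$-CSP$(\bH)$ is in P if $\bH$ is a forest or is bipartite
with a $4$-cycle, and is NP-hard otherwise. Madelaine and Martin \cite{MM},
building on the algebra of Bulatov and Hedayaty \cite{BH}, obtained another
P/NP-hard dichotomy, for partially reflexive graphs with all unary relations.

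In this paper we pass from these families to all finite templates, and find the
complete list of complexities for each $X$. Two problems are \emph{equivalent} if
each reduces to the other by a polynomial-time Turing reduction. A language $L$
is (downward) \emph{self-reducible} if it is decided in polynomial time with
oracle $L$, using only queries shorter than the input.

\begin{theorem}\label{thm:segment}
Let $X=\{1,\ldots,j\}$ with $j\geq 2$. For a language $L$, each of the following
implies the others.
\begin{enumerate}[(i)]
\item $L$ is equivalent to $X$-CSP$(\bB)$ for some finite structure $\bB$.
\item $L$ is equivalent to $X$-CSP$(\bH)$ for some finite digraph $\bH$.
\item $L$ is equivalent to a self-reducible language.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $X$ be a finite non-empty set of positive integers, not of the form
$\{1,\ldots,j\}$. A language is equivalent to $X$-CSP$(\bB)$ for some finite
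$\bB$ iff it is in Pspace. If $1\in X$, then $\bB$ may be taken to be a digraph.
\end{theorem}

\noindent The only set not covered is $X=\{1\}$, where the answer is the CSP
dichotomy. For the quantifiers $\exists$ and $\exists^{\geq 2}$ of the graph
classifications in \cite{MMS,MS}, we obtain the following.

\begin{corollary}\label{cor:main}
Consider the problems $\{1,2\}$-CSP$(\bH)$ for finite digraphs $\bH$.
\begin{enumerate}[(i)]
\item They include problems equivalent to graph isomorphism, to \#SAT, and to a
$\Sigma^{\rm P}_k$-complete problem for each $k$.
\item Unless ${\rm P}={\rm NP}$, one of them is neither in P nor NP-hard.
\item Unless ${\rm P}={\rm Pspace}$, one of them is neither in P, nor
NP-complete, nor Pspace-complete.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:consecutive} we show that consecutive quantifiers force
self-reducibility. In Section~\ref{sec:games} we give the main construction, a
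template that simulates a given game and on which \emph{every} instance can be
solved with an oracle for that game. Its use of two variables for one move is
adapted from the Pspace-hardness reduction in \cite{ZhukQCSP}. Its use of the
identity of variables to enforce a grid follows the idea by which Feder and Vardi
\cite{FV} captured NP in monotone monadic SNP with inequality. In
Section~\ref{sec:extensions} we move to digraphs, by the construction of
Bul\'{\i}n, Deli\'c, Jackson and Niven \cite{BDJN}, and to the other sets $X$. We
end in Section~\ref{sec:conclusion} with what remains open.

\section{Preliminaries}

An \emph{$X$-pp sentence} is a conjunction of relational atoms, its
\emph{constraints}, preceded by quantifiers $\exists^{\geq j}$ with
\emph{thresholds} $j\in X$. The problem $X$-CSP$(\bB)$ asks whether such a
sentence is true on $\bB$, and is in Pspace. We assume $|B|\geq\max X$. A
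quantifier may be moved past a conjunct that does not mention its variable. So
$X$-pp formulas are closed under conjunction, and a sentence is true iff each of
its connected components is.

Equality atoms are not allowed, but would not change the complexity. Given $x=y$
with $y$ quantified after $x$, we reject if $y$ has threshold at least $2$, and
otherwise substitute $x$ for $y$.

\subsection{Game characterisation}

We use the game of \cite{MMS}. The variables are played in the order of the
prefix. At $\exists^{\geq j}x$, Prover (she) offers $j$ distinct values and
Adversary (he) assigns one of them to $x$. Prover wins if all constraints hold at
the end. She has a winning strategy iff the sentence is true. The words
\emph{first}, \emph{earlier} and \emph{before} refer to the order of the prefix.

\section{Complexity of consecutive quantifiers}\label{sec:consecutive}

\begin{proposition}\label{prop:self}
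If $X=\{1,\ldots,j\}$, then $X$-CSP$(\bB)$ is equivalent to a self-reducible
language.
\end{proposition}

\begin{proof}
For $C\subseteq B$, let $P(C)$ be the set of true $X$-pp sentences with constants
from $C$. Choose $C$ maximal such that $P(C)$ reduces to $P(\emptyset)$. Write
$a\preceq b$ if every $X$-pp formula $\phi(x)$ with constants from $C$ that holds
at $a$ also holds at $b$. Since $B$ is finite, a single such formula $\psi_a(x)$
defines $\{b:a\preceq b\}$.

Let $s(a)$ be the number of $b$ with $a\preceq b$ and $b\not\preceq a$. Then
\[
\bB\models\phi(a)\quad\mbox{iff}\quad
\bB\models\exists^{\geq s(a)+1}x\ \big(\psi_a(x)\wedge\phi(x)\big).
\]
Indeed, $\phi(a)$ makes every $b\succeq a$ a witness, and among $s(a)+1$
witnesses there is some $b\preceq a$. If $s(a)<j$, this reduces $P(C\cup\{a\})$
to $P(C)$, and so $a\in C$.

Suppose now that $\phi(x)$ has at least $i\leq j$ witnesses. They form an upward
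closed set. List them so that strictly larger elements come first. The first $i$
of them have $s(a)<i$, so they lie in $C$. Thus $\exists^{\geq i}x\,\phi(x)$ is in
$P(C)$ iff at least $i$ of the sentences $\phi(c)$, $c\in C$, are in $P(C)$. These
sentences are shorter, when constants are written as single symbols. Hence $P(C)$
is self-reducible.
\end{proof}

\section{Counting quantifiers and sweeping games}\label{sec:games}

\subsection{Sweeping games}

A \emph{sweeping game} consists of a finite alphabet $\Gamma$ and maps
$\delta_0,\delta_1:\Gamma\to\Gamma$, $\delta:\Gamma^2\to\Gamma$ and
$k:\Gamma\to\{0,1,2\}$. A \emph{position} is a non-empty word $p=p_1\ldots p_m$,
and $k(p):=k(p_m)$. For $a\in\{0,1\}$, its \emph{successor}
$p^a=q_1\ldots q_m$ is given by
\[
q_1=\delta_a(p_m),\qquad q_{i+1}=\delta(q_i,p_{m-i}).
\]
Let $G_0(p)$ be false, and let $G_{t+1}(p)$ be true iff $G_t(p^a)$ is true for at
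least $k(p)$ values of $a$. We call $p$ \emph{won} if $G_t(p)$ holds for some $t$.

The game is \emph{uniform} if each won position $p$ has a finite sequence, its
\emph{profile}, with the following properties.
\begin{enumerate}[--]
\item If $k(p)=0$, the profile is $(0)$.
\item If $k(p)=1$, then $p^a$ is won for exactly one $a$, and the profile is $1$
followed by the profile of $p^a$.
\item If $k(p)=2$, then $p^0$ and $p^1$ have the same profile, and the profile of
$p$ is $2$ followed by it.
\item Given any $p$ and $t$, we can compute in polynomial time a sequence that is
the profile of $p$ whenever $G_t(p)$ holds.
\end{enumerate}
Here and below $t$ is written in unary. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:game}
For each $L\in{\rm Pspace}$ there are a uniform sweeping game and sets
$\Gamma_0,\Gamma_1\subseteq\Gamma$, with $\delta_a(\Gamma_0)\subseteq\Gamma_1$ and
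$\delta(\Gamma_1\times\Gamma_0)\subseteq\Gamma_1$, such that:
\begin{enumerate}[(i)]
\item from $w$ we can compute in polynomial time $p\in\Gamma_0^+$ and $t$ such
that $w\in L$ iff $G_t(p)$;
\item $G_t(p)$ is decidable in polynomial time with oracle $L$, for
$p\in\Gamma_1^+$.
\end{enumerate}
If $L$ is self-reducible, we may arrange that (ii) holds for all $p\in\Gamma^+$.
\end{lemma}

For the rest of this section we fix $L$ and such a game, and work with
$X=\{1,2\}$.

\subsection{The template}

Let $\hat\Gamma=\Gamma\cup\{\bot,\top\}$, where $\bot<\gamma<\top$ for all
$\gamma\in\Gamma$ and distinct letters are incomparable. The domain of $\bB$ is the
disjoint union of the eight sorts below, where $i\in\{1,2\}$ and $a\in\{0,1\}$.
Each sort has \emph{live} values and \emph{dead} values. A dead value is an
arbitrary assignment of bits to the \emph{slots} of the sort.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
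sort & variable & live values & slots\\ \hline
$\sf K$ (key) & $z$ & $\off$, on & $\kappa,\varepsilon,\pi_1,\pi_2$ (the \emph{header})\\
${\sf N}_i$ & $n_i$ & $\off$, on & header, $\tau_i$\\
${\sf Y}_a$ & $y_a$ & $0,1,2$ & header, $\xi_a$\\
$\sf S$ & $s$ & $\off$, $(s_0,s_1)\in\{0,1\}^2$ & header, $\tau_1,\tau_2,\xi_0,\xi_1,\lambda$\\
$\sf C$ (cell) & $c$ & $\off$, elements of $\hat\Gamma$ & those of $\sf S$, and $\nu,\mu$\\
$\sf H$ (head) & $g,h,h'$ & $\off$, elements of $\hat\Gamma$ & those of $\sf C$, and $\rho$
\end{tabular}
\end{center}

\noindent Every value of sort $\sf H$ is present in two indistinguishable copies.
The slots $\pi_i,\tau_i$ are \emph{signals}, and the others are \emph{pointers}.
The relations are
\[
\Start(g;\,z,n_1,n_2,y_0,y_1,s,c,h)\qquad\mbox{and}\qquad\Step(g;\,h',c,h).
\]
We call $g$ the \emph{parent} and the other arguments \emph{local}. Each relation
comes with two sets of equations.
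\begin{enumerate}[--]
\item The \emph{local equations} of Start say that equally named slots of local
arguments agree, and that $\mu(c)=0$. Its \emph{cross equations} are
$\nu(g)=\varepsilon(h)$, $\rho(g)=0$ and $\rho(h)=\mu(g)$.
\item The local equations of Step say that $c$ and $h$ agree in all slots of
$\sf C$, that $h'$ agrees with them in all slots of $\sf S$, and that
$\mu(c)=\nu(h')$. Its cross equations are $\nu(g)=\rho(h')$ and $\rho(h)=\mu(g)$.
\end{enumerate}
A tuple of the right sorts is in the relation iff it satisfies the following, for
all $i$, $a$ and letters $\gamma,\gamma'$.
\begin{enumerate}[(R1)]
\item The local arguments are all live or all dead. If they are dead, the local
equations hold. If $g$ is dead as well, the cross equations hold.
\item If $g\neq\off$, then $\pi_i(h)=\tau_i(g)$, where the signals of a live value
are read as $0$.
\item In Start, if $g\in\hat\Gamma$, then the local arguments are dead iff $g=\top$.
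\item If $g\in\hat\Gamma$, the local arguments are live, and none of them is
$\off$ except possibly the last, then $h=c$ and:
\begin{enumerate}[(a)]
\item in Start, $s_a=1$ iff $y_a\geq1$; if $s_a=1$ and $g\geq\gamma$ then
$c\geq\delta_a(\gamma)$; and if $c=\top$ then $s_0=s_1=1$;
\item in Start, if $g\geq\gamma$ then fewer than $k(\gamma)$ of $y_0,y_1$ equal $2$;
\item in Step, if $h'\geq\gamma'$ and $g\geq\gamma$ then
$c\geq\delta(\gamma',\gamma)$; and $h'=\top$ iff $c=\top$.
\end{enumerate}
\end{enumerate}
We also allow the parent to be a \emph{constant} $\gamma\in\Gamma_0$. Formally,
$\Start(\gamma;\ldots)$ and $\Step(\gamma;\ldots)$ are further relations of $\bB$.

The idea is that a live row of cells computes a successor of the position held by
its parents. If that position is won, Prover is forced to play dead values.
Adversary can then name each cell by a bit $\nu$, and the equations test whether
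the instance is wired correctly. Thus a wrongly wired instance fails the test
before it can simulate anything harder than the game.

\subsection{Characterising the true instances}

Fix an instance $\Phi$. We may assume that each variable occurs in a constraint,
and always with the same sort. Heads may be regarded as quantified by $\exists$.
Any other variable quantified by $\exists^{\geq2}$ is called \emph{real}.

Join two variables if they are local arguments of the same constraint. The
connected components are the \emph{worlds}, and a constraint belongs to the world
of its local arguments. In a satisfying assignment each world is entirely live or
entirely dead, and the header is constant on a dead world.

We define \emph{certified} arguments and \emph{enabled} constraints by induction.
Constants are certified. A constraint is enabled if its parent is certified, its
arguments of sorts ${\sf K},{\sf N}_i,{\sf S},{\sf C}$ are real, and, for a Step,
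$h'$ is certified. The arguments $c$ and $h$ of an enabled constraint are
certified. So each certified variable is joined by enabled Steps to an enabled
Start of its world. We choose one such Start and call its $n_1,n_2$ the
\emph{signers} of the variable.

A world is \emph{proper} if it has an enabled constraint, \emph{attached} if it
has a constraint with a certified parent, and \emph{vital} if it has a Start with
a constant parent. It is a \emph{child} of $P$ if one of its constraints has a
certified variable of $P$ as parent. A set of worlds is \emph{closed} if it
consists of attached worlds and contains all their children.

\paragraph{Facts and models.} The \emph{facts} are: $\dd W$ (``$W$ is dead'') for
each world $W$; $y\geq1$ and $y\geq2$ for each $\sf Y$-variable $y$; $s_0$ and $s_1$
for each $\sf S$-variable $s$; and $v\geq\gamma$ and $v=\top$ for each certified
variable $v$. A fact is \emph{placed} at its variable, and $\dd W$ is placed at the
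first variable of $W$. We use the following rules, in which statements about
constants have their evident truth values.
\begin{enumerate}[(H1)]
\item $\dd W$ implies all facts about variables of $W$. Also $y\geq2$ implies
$y\geq1$, $v=\top$ implies $v\geq\gamma$, and $v\geq\gamma$ for two different
letters implies $v=\top$.
\item $\dd P$ implies $\dd W$ if $W$ is a child of $P$.
\item $\dd W$ and $g=\top$ imply each other if the certified variable $g$ is the
parent of a Start of $W$.
\item For each enabled constraint we have the implications expressing $h=c$, and
those in (R4a) or (R4c).
\item For each enabled Start of $W$: if $g\geq\gamma$ and at least $k(\gamma)$ of
$y_0\geq2$, $y_1\geq2$ hold, then $\dd W$.
\end{enumerate}
A \emph{model} is a family of sets $M_F$ of facts, indexed by the sets $F$ of real
$\sf Y$-variables, such that:
\begin{enumerate}[(M1)]
\item each $M_F$ is closed under the rules;
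\item whether a fact is in $M_F$ does not depend on the members of $F$ that come
after its place;
\item if $y\notin F$ is real, then $M_F$ contains $y\geq1$, and it contains
$y\geq2$ if $M_{F\cup\{y\}}$ contains $y\geq1$.
\end{enumerate}
One should think of $F$ as the variables at which Adversary takes the lower value.
Models are closed under intersection, so there is a least model $M$. It is
\emph{antitone}, that is, $M_F$ shrinks as $F$ grows, because the sets
$\bigcap_{F'\subseteq F}M_{F'}$ also form a model. By minimality, if $y\in F$ and
$M_F$ contains $y\geq2$, then it contains $\dd W$ for the world $W$ of $y$. Put
$D=\{W:\dd W\in M_\emptyset\}$. This set is closed.

\paragraph{Safe sets.} For a closed set $\Delta$ we consider a second system of
rules. Its facts are $\dd W$ and $\pi_i(W)$, placed at the first variable of $W$,
and $\tau_i(v)$, placed at $v$. A signal fact says that the signal is $1$. A
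\emph{source} is a real $\sf N$-variable that is not first in its world.
\begin{enumerate}[(T1)]
\item $\dd W$ holds for $W\in\Delta$. It also follows from $\pi_i(W)$, and from
$\tau_i(v)$ for $v\in W$.
\item $\tau_i(v)$ and $\tau_i(v')$ imply each other if a local equation equates them.
\item If a constraint of $W$ has parent $g\in P$, then $\tau_i(g)$ implies
$\pi_i(W)$, while $\pi_i(W)$ and $\dd P$ together imply $\tau_i(g)$. The premise
$\dd P$ is omitted when $g$ is certified.
\item $\dd W$ implies $\tau_i(n)$ for each source $n\in W$ of sort ${\sf N}_i$.
\end{enumerate}
Let $T$ be the least set closed under these rules, and let
$\Delta^*=\{W:\dd W\in T\}$. For a source $n$, let $T_n\subseteq T$ be the least
set that contains the facts of $T$ placed before $n$ and is closed under all rules
except (T4) for $n$.

Take the local equations of the worlds in $\Delta^*$, and those of their cross
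equations whose parent also lies in a world of $\Delta^*$. Pointers are \emph{tied}
if these equations force them to be equal. A pointer of $v$ is \emph{fresh} if it
is tied neither to $0$ nor to a slot of an earlier variable. We call $\Delta$
\emph{safe} if:
\begin{enumerate}[(S1)]
\item each real variable of $\Delta^*$ that is not a source has a fresh pointer;
\item $\tau_i(n)\notin T_n$ for each source $n$ of sort ${\sf N}_i$;
\item $\pi_i(W)\notin T$ whenever a constraint of $W$ has a constant parent.
\end{enumerate}
Safety is decidable in polynomial time. A key has only header slots. So (S1)
implies that a real key in $\Delta^*$ is first in its world, and hence that all
signers in $\Delta^*$ are sources.

\begin{proposition}\label{prop:char}
If $\bB\models\Phi$, then $D$ has no vital world and every closed
$\Delta\subseteq D$ is safe. Conversely, if $D$ is safe and has no vital world,
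then $\bB\models\Phi$.
\end{proposition}

\begin{proof}
($\Rightarrow$) Fix a winning strategy for Prover. Suppose that a real variable is
not first in its world, and that this world is dead. Both offered values extend to
satisfying assignments, so both are dead and have the header already played. Thus
the variable is not a key, and if it is a source then both values of its $\tau_i$
are offered.

Let $n$ be a source or the symbol $*$. An \emph{$(F,n)$-play} is a play against
this strategy in which Adversary behaves as follows. At a real $\sf Y$-variable he
takes the lower value if it is in $F$ and the higher value otherwise, in the order
$0<1<2<{}$dead. At other real variables he prefers dead to live, and anything to
$\off$. At a source in a dead world he takes $\tau_i=1$, except that at $n$ he takes
$\tau_i=0$. His remaining choices are free.

In such a play, a certified variable in a dead world has two signers. Both are
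sources and one is not $n$, so the variable has a non-zero signal $\tau_i$. By (R2),
children of dead worlds are dead. It follows by induction on certification that in
live worlds the premise of (R4) holds for each enabled constraint, and no certified
variable is $\off$. Reading all facts about dead variables as true, we see that
(H1)--(H5) hold in the play.

For fixed $n$, the sets of facts true in all $(F,n)$-plays therefore satisfy (M1).
They satisfy (M2) because a fact is settled once its place has been played. They
satisfy (M3) because the two offered values are distinct. So all worlds of $D$ are
dead in all $(\emptyset,n)$-plays, and by (R3) none of them is vital.

Let $\Delta\subseteq D$ be closed. The rules (T1)--(T4) hold in all
$(\emptyset,*)$-plays, and hence so do the facts of $T$. With (R2) this gives (S3).
Before a source $n$, an $(\emptyset,n)$-play agrees with an $(\emptyset,*)$-play.
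So it satisfies the facts of $T_n$, which gives (S2).

Suppose that $v$ violates (S1). The first variable of a world has $\kappa$ fresh,
so $v$ is not first, and therefore is not an $\sf N$-variable. In an
$(\emptyset,*)$-play Adversary is free to take either value offered for $v$, and in
both cases all of $\Delta^*$ is dead. The two values thus agree in every pointer and
in the header. If $v$ has signals $\tau_i$, they agree in these too, since the
constraints that tie $\lambda(v)$ to an earlier variable also equate $\tau_1$ and
$\tau_2$. So the two values are equal, a contradiction.

\smallskip
($\Leftarrow$) Take $\Delta=D$. Prover records the set $F$ of real $\sf Y$-variables
in live worlds at which Adversary has taken the lower value. She also records the
set $Z$ of sources that have received a live value or a value with $\tau_i=0$. Let
$T_Z=T\cap\bigcap_{n\in Z}T_n$. This set is closed under (T1)--(T3), and under (T4)
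for sources outside $Z$. Adding a variable to $F$ or $Z$ does not change $M_F$ or
$T_Z$ before that variable.

At the first variable of $W$, she declares $W$ dead if $W$ is attached and
$\dd W\in M_F$, or if $W$ is not attached and $\dd W\in T_Z$. Thus every dead world
has $\dd W\in T_Z$.

In a live world she plays $\off$ on uncertified heads, and on variables of sorts
${\sf K},{\sf N}_i,{\sf S},{\sf C}$ that are not real. At real variables of these
sorts she offers $\off$ and one other value. This is on for $\sf K$ and ${\sf N}_i$,
it is $\bot$ for an uncertified cell, and otherwise it is the value described by
$M_F$. Certified heads, and $\sf Y$-variables that are not real, get the value
described by $M_F$. At a real $y$ she offers the values described by
$M_{F\cup\{y\}}$ and by $M_F$. The former is at most $1$, as the world is live, so
the latter is larger by (M3).

In a dead world she sets signals according to $T_Z$, except that at a source she
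offers both values of $\tau_i$. Each class of tied pointers receives one bit, when
its first variable is played. This bit is $0$, except that at a real variable other
than a source, in a dead world, she offers both bits for one fresh class.

Now let $F$ and $Z$ be the final sets. An attached world $W$ is dead iff
$\dd W\in M_F$. By (S2) and (T4), all signals of dead variables agree with $T_Z$.
Hence (R1) holds.

If $g$ is a certified variable in a live world, then $\tau_i(g)\notin T_Z$.
Otherwise its signer has $\tau_i(n_i)\in T_Z$. This signer then lies in $\Delta^*$,
so it is a source and belongs to $Z$, against (S2). If $W$ is live, then
$\pi_i(W)\notin T_Z$. This follows from (T1) if $W$ is not attached, and from (S3)
if $W$ has a constant parent. Otherwise $W$ has a certified parent variable, which
is live by (H2), and (T3) applies. Every parent that is not $\off$ is a constant,
is certified, or is dead. So (T3) and (S3) give (R2).

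Condition (R3) follows from (H3), since vital worlds are live. Finally, if the
premise of (R4) holds for a constraint, then the constraint is enabled and its
values are those described by $M_F$. So (H4) and (H5) give (R4).
\end{proof}

\subsection{The algorithm}

We first show that the worlds of a safe set are wired correctly.

\begin{lemma}\label{lem:wiring}
Let $\Delta$ be safe, and let $W\in\Delta$.
\begin{enumerate}[(i)]
\item If $W$ is a child of $P\in\Delta$, then all certified parents of constraints
of $W$ are variables of $P$, and the first variable of $W$ comes after that of $P$.
\item For each certified cell $c$ of $W$, the pointer $\nu(c)$ is fresh. All enabled
constraints with the same last argument $h$ have the same cell, \emph{the cell of}
$h$. Those with the same cell $c$ are either all Starts with the same $s$, or all
Steps whose heads $h'$ have the same cell, the \emph{predecessor} of $c$.

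Thus $c$ ends a unique \emph{row} $c_1,\ldots,c_l=c$ of successive predecessors,
lying \emph{under} a unique $s$. The variables $s,c_1,\ldots,c_l$ come in this order.
\item Let $W$ be a child of $P\in\Delta$. All certified parents of Starts of $W$
have the same cell $e$; let its row be $e_1,\ldots,e_m$. If the cell of an enabled
constraint of $W$ has a row of length $l$, then $l\leq m$ and the parent of the
constraint has cell $e_{m+1-l}$. If its head $h$ is itself the parent of a Start,
then $l=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take a certified parent in $P$, with signer $n$ of sort ${\sf N}_1$. Then
$\tau_1(n)$ and $\pi_1(W)$ are in $T$, so $W$ has no constant parent by (S3). Let
$n'$ be the corresponding signer of any other certified parent. The facts
$\tau_1(n)$, $\pi_1(W)$ and $\tau_1(n')$ imply one another without further premises.
So $n'$ lies in $\Delta^*$ and is a source too. By (S2), none of the three facts is
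placed before $n$ or before $n'$. Hence $n=n'$, and $W$ begins no earlier than this
source.

(ii) We use induction on certification. The pointers that $c$ shares with sort
$\sf S$ are tied to those of a real variable $s$. As $s$ has a fresh pointer, it
comes before $c$. The pointer $\mu(c)$ is tied to $0$, or to the fresh pointer $\nu$
of a previously certified cell, which therefore comes before $c$. By (S1), $\nu(c)$
is fresh. So distinct certified cells of $\Delta$ have pointers $\nu$ that are tied
neither to each other nor to $0$. This gives the uniqueness of the cell of $h$ and
of the predecessor. Also $s$ is unique, since two real $\sf S$-variables with all
corresponding pointers tied would violate (S1).

(iii) The pointers $\nu$ of these parents are all tied to the header slot
$\varepsilon$ of $W$, so $e$ is unique. This settles $l=1$. For a Step with a row of
length $l+1$, induction shows that $\nu(g)$, $\rho(h')$ and $\mu(e_{m+1-l})$ are
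tied. Since $\nu(g)$ is not tied to $0$, we have $l<m$, and the cell of $g$ is
$e_{m-l}$. Finally, $\rho(h)$ is tied to $\mu(e_{m+1-l})$. A Start with parent $h$
belongs to a child of $W$, so it ties this pointer to $0$, which forces $l=m$.
\end{proof}

By (i), the child relation makes $\Delta$ a forest. The \emph{tree} of a proper
$W\in\Delta$ consists of $W$ and its descendants. It begins with the key of $W$.
The only rules leading out of the tree have the form $\dd W\Rightarrow g=\top$. The
\emph{inputs} of $W$ are the outside facts used by rules leading into the tree.
Given a set $I$ of inputs taken as true, form the least model on the tree alone, and
let $f_W(I)$ be true iff it contains $\dd W$ for $F=\emptyset$. The function $f_W$ is
monotone. From now on we allow rules with arbitrary monotone premises.

\begin{lemma}\label{lem:gate}
Delete the facts of the tree of $W$ other than $\dd W$. Replace all rules whose
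conclusion is in the tree by one \emph{gate}, which derives $\dd W$ when the true
inputs satisfy $f_W$. This does not change $M_\emptyset$ on the remaining facts.
\end{lemma}

\begin{proof}
Let $z$ be the key of $W$, and let $Y$ be the set of real $\sf Y$-variables in the
tree. All of them come after $z$. Let $M$ and $M^\circ$ be the old and new least
models. Below, $F$ is disjoint from $Y$ and $F'\subseteq Y$.

Inputs true in $M_{F\cup Y}$ are true in every $M_{F\cup F'}$. If they satisfy
$f_W$, then $\dd W$ is in $M_F$, and so in $M_{F\cup Y}$ by (M2). Hence the sets
$M_{F\cup Y}$ restrict to a model of the new system, and
$M^\circ_\emptyset\subseteq M_Y\subseteq M_\emptyset$.

Conversely, let $I(F)$ be the inputs true in $M^\circ_{F_0}$, where $F_0$ is the part
of $F$ before $z$. These include the inputs true in $M^\circ_F$. By (M2) and
minimality, $\dd W\in M^\circ_F$ iff $f_W(I(F))$. Assign to $F\cup F'$ the union of
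$M^\circ_F$ and the member indexed by $F'$ of the least model of the tree with inputs
$I(F)$. This is a model of the old system, which gives the other inclusion.
\end{proof}

The proof uses nothing about the other rules outside the tree. So it also applies
inside the tree of an ancestor, and after other rules have been deleted or replaced.

Call a system \emph{flat} if no rule uses a fact $y\geq2$, except to derive
$y\geq1$. Flat systems are solved much as quantified Horn formulas are.

\begin{lemma}\label{lem:flat}
In a flat system, let $A$ be the closure under the rules of the facts $y\geq1$, for
$y$ real. For real $y$, let $A_y$ be the closure of the facts $y'\geq1$, for real
$y'\neq y$, together with the facts of $A$ placed before $y$. Then $M_\emptyset$
consists of $A$ and those facts $y\geq2$ for which $A_y$ contains $y\geq1$.
\end{lemma}

\begin{proof}
We have $A\subseteq M_\emptyset$ and $A_y\subseteq M_{\{y\}}$, which gives one
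inclusion. For the other, assign to $F$ the set $A\cap\bigcap_{y\in F}A_y$ together
with those facts $y\geq2$, $y\notin F$, for which $A_y$ contains $y\geq1$. This is a
model, because $A_y\subseteq A$ and the two sets agree before $y$.
\end{proof}

To evaluate $f_W(I)$, replace the trees of the proper children of $W$ by gates.
Other children may be ignored: by Lemma~\ref{lem:wiring}(iii) they only pass $\top$
between heads of one cell. Now drop the rules that conclude $\dd W$. The resulting
system is flat. As its least model is antitone, $f_W(I)$ holds iff the premise of a
dropped rule holds in its $M_\emptyset$.

In computing $A$ and $A_y$, we close under the ordinary rules before each use of a
gate. Then heads carry the same facts as their cells, $\top$ holds along all of a row
or none of it, and a cell carries a letter only if its predecessor does. So there are
three cases for a proper child $C$ with the row $e_1,\ldots,e_m$ of
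Lemma~\ref{lem:wiring}(iii). If $e_m=\top$, its gate fires. If $e_m=\bot$, it does
not. Otherwise the row spells a position $p$, which determines the value of the gate.
We write this value as $f_C(p)$.

\begin{lemma}\label{lem:key}
Let $\Delta$ be safe, let $C$ be a proper child of a world in $\Delta$, and let the
tree of $C$ have $t$ worlds. Then $f_C(p)$ implies $G_t(p)$. For won $p$, the value
$f_C(p)$ is determined by the profile of $p$, and can be computed from it in
polynomial time.
\end{lemma}

\begin{proof}
We use induction on $t$. If $k(p)=0$, then $f_C(p)$ holds by (H5), and $G_t(p)$ holds
too. So let $k(p)\geq1$.

For $a\in\{0,1\}$, join $s$ to $y_a$ for each enabled Start of $C$, and call the
components \emph{$a$-classes}. Within an $a$-class, all facts $s_a$ and $y_a\geq1$
imply one another, and all pointers $\xi_a$ are tied. A real $\sf Y$-variable is not
first in $C$, so its $\xi_a$ is fresh. It therefore comes before all other members
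of its class. Call the class \emph{real} if it has such a variable.

Call $s$ \emph{$a$-good} if some proper child $C'$ of $C$, whose row lies under $s$,
satisfies $f_{C'}(p^a)$. Suppose that $s_a$ holds and $s_{1-a}$ has not been derived.
By Lemma~\ref{lem:wiring}(iii), the rows under $s$ then receive prefixes of $p^a$, and
those read by children receive all of $p^a$. So one of them becomes $\top$, which
yields $s_{1-a}$, iff $s$ is $a$-good. The facts about these rows, their heads and
the children that read them are placed after $s$. They are derived only from
$s_0,s_1$, and they affect nothing else. We may therefore replace them by the rules
\[
s_a\Rightarrow s_{1-a}\qquad\mbox{for each $a$-good $s$.}
\]

Let $y$ be real of sort ${\sf Y}_{1-a}$. No fact of its class is placed before $y$,
and the class has no other real $\sf Y$-variable. By Lemma~\ref{lem:flat}, $y\geq2$
can be derived only if the class contains an $a$-good $s$. So $f_C(p)$ requires an
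$a$-good variable for at least $k(p)$ values of $a$. By induction, it implies
$G_t(p)$.

Now let $p$ be won. If $k(p)=2$, then the common profile of $p^0$ and $p^1$ determines
the good variables, and these determine $f_C(p)$. If $k(p)=1$, let $p^a$ be the only
won successor. All the new rules lead from $a$-classes to $(1-a)$-classes, so only
real $a$-classes are derived. Hence $f_C(p)$ holds iff some $a$-good $s$ has both its
classes real. This condition depends on the profile of $p^a$, but not on $a$. In both
cases we make one recursive evaluation for each proper child, so the total time is
polynomial.
\end{proof}

Since the game is uniform, we can compute $f_C(p)$ in polynomial time with the single
query $G_t(p)$. We can therefore compute $f_W(I)$, for every proper $W\in\Delta$, with
queries only about positions spelled by rows of $W$.

\begin{proposition}\label{prop:upper}
If $G_t(p)$ is decidable in polynomial time with oracle $L$ for all $p$, then so is
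$\{1,2\}$-CSP$(\bB)$.
\end{proposition}

\begin{proof}
We maintain a closed set $\Delta\subseteq D$, initially empty. If $\Delta$ is unsafe or
has a vital world, we reject, as Proposition~\ref{prop:char} permits. Otherwise, delete
the rules (H5) of the worlds outside $\Delta$. Let $M'\subseteq M$ be the least model
of what remains. Replacing the trees of the proper roots of $\Delta$ by gates makes
this system flat. So we can compute all facts of $M'_\emptyset$ about worlds outside
$\Delta$.

Suppose that some $W\notin\Delta$ has $\dd W\in M'_\emptyset$, or has a deleted rule
whose premise holds in $M'_\emptyset$. (Such a premise mentions no world of $\Delta$,
as $\Delta$ is closed.) Then $W\in D$. We add $W$ to $\Delta$, close under children,
and repeat. If there is no such $W$, then $M'$, being antitone, satisfies the deleted
rules as well. Then $M'=M$ and $\Delta=D$, and we accept by
Proposition~\ref{prop:char}.
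\end{proof}

\subsection{Tidy instances}

Let $\bB^\dagger$ have the signature of $\bB$ and consist of the dead values, with
relations defined by (R1) and (R2) alone. A constant parent thus imposes
$\pi_1=\pi_2=0$. We call $\Phi$ \emph{tidy} if $\bB^\dagger\models\Phi$. On
$\bB^\dagger$ the constraints are just equations between slots and $0$. So $\Phi$ is
tidy iff every real variable has a slot, pointer or signal, that is fresh with respect
to all these equations. This can be tested in polynomial time.

\begin{lemma}\label{lem:tidy}
In a tidy instance every closed set is safe.
\end{lemma}

\begin{proof}
Here freshness refers to all the equations. Consider a real variable that is not a
source. If it is an $\sf N$-variable or has a fresh $\pi_i$, then it is first in its
world and $\kappa$ is fresh. Otherwise, if some $\tau_i$ is fresh, then so is
$\lambda$. It thus has a fresh pointer, which stays fresh when equations are removed.
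This is (S1).

For a source, only $\tau_i$ can be fresh. So a class of equated signals that contains
the $\tau_i$ of a source contains neither $0$, nor an earlier slot, nor the $\tau_i$ of
another source. Signal facts start at sources and spread only within classes. This
gives (S2) and (S3).
\end{proof}

\begin{proposition}\label{prop:tidy}
Truth on $\bB$ of tidy instances is decidable in polynomial time with oracle $L$.
Conversely, from $w$ we can compute in polynomial time a connected tidy instance,
using only $\exists^{\geq2}$, that is false on $\bB$ iff $w\in L$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tidy} and Proposition~\ref{prop:char}, a tidy instance is true iff no
vital world is in $D$. Let $\Delta$ be the set of all attached worlds. It is safe and
contains every certified variable. By Lemma~\ref{lem:wiring}(i), all certified parents
of a vital world $W$ are constants. So $W\in D$ iff $W$ is proper and $f_W(\emptyset)$
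holds. The rows of $W$ can spell only words over $\Gamma_1$, so
Lemma~\ref{lem:game}(ii) answers all the queries.

For the converse, take $p=p_1\ldots p_m$ and $t$ from Lemma~\ref{lem:game}(i). We use
worlds $W_1,\ldots,W_t$, quantified in this order. Each has the variables
$z,n_1,n_2,y_0,y_1,s,c_1,h_1,\ldots,c_m,h_m$, in this order, and the constraints
\[
\Start(g_m;z,n_1,n_2,y_0,y_1,s,c_1,h_1),\quad
\Step(g_{m-l};h_l,c_{l+1},h_{l+1})\ \ (1\leq l<m).
\]
Here $g_l$ is the constant $p_l$ in $W_1$, and otherwise is the $h_l$ of the preceding
world. The slots $\kappa(z)$, $\tau_i(n_i)$, $\xi_a(y_a)$, $\lambda(s)$ and $\nu(c_l)$
are fresh, so the instance is tidy.

Each world has one variable $s$, and both its classes are real. In the analysis of
Lemma~\ref{lem:key}, which applies to $W_1$ as well, $y_{1-a}\geq2$ is therefore
derived exactly when $s$ is $a$-good. Downward induction on $r$ gives
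$f_{W_r}(q)=G_{t+1-r}(q)$. So the only vital world, $W_1$, is in $D$ iff $G_t(p)$.
\end{proof}

\section{Extensions to digraphs and other quantifiers}\label{sec:extensions}

Let $J=\max X\geq2$. For a structure $\bA$, let $\bA_J$ be obtained by replacing each
element with $J-1$ indistinguishable copies. A threshold below $J$ on $\bA_J$ acts as
$\exists$ does on $\bA$, and the threshold $J$ acts as $\exists^{\geq2}$. Hence
$X$-CSP$(\bA_J)$ reduces to $\{1,2\}$-CSP$(\bA)$, and $\{2\}$-CSP$(\bA)$ reduces to
$X$-CSP$(\bA_J)$.

\subsection{Digraphs: proof of Theorem~\ref{thm:segment}}

\begin{proposition}\label{prop:digraph}
If $1\in X$, then for each finite $\bA$ there is a digraph $\bH$ such that
$X$-CSP$(\bH)$ is equivalent to $X$-CSP$(\bA)$.
\end{proposition}

\begin{proof}
By discarding empty relations and taking a product, we may assume that $\bA$ has a
single non-empty relation $R$, of arity $r$. For $I\subseteq\{1,\ldots,r\}$, let $Q_I$
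be the following oriented path from level $0$ to level $r+2$. It passes from level $i$
to level $i+1$ by one edge if $i\in I\cup\{0,r+1\}$, and by a zigzag
$\rightarrow\leftarrow\rightarrow$ otherwise. As in \cite{BDJN}, join each $a\in A$ to
each tuple $\bar b\in R$ by a new copy of $Q_{\{i\,:\,b_i=a\}}$. To obtain $\bH$, add a
disjoint directed path with $r+1$ edges, and then replace each vertex outside $A$ by
$\max X$ indistinguishable copies.

Consider a connected instance over $\bH$. It is false unless it has a level function,
increasing by one along each edge, of height at most $r+2$. If the height is smaller
than $r+2$, it is true on the added path. Otherwise all homomorphisms preserve levels,
and the variables above level $0$ may be quantified by $\exists$.

Each component $U$ of the subgraph on levels $1,\ldots,r+1$ must then be mapped into a
single connecting path. Let $I(U)$ be the set of those $i$ for which an edge of $U$
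from level $i$ to level $i+1$ is the middle edge of a directed three-edge path of the
instance. Then $U$, with its incident edges, maps to $Q_I$ preserving levels iff
$I(U)\subseteq I$. This is necessary because no edge of a zigzag is such a middle
edge. For sufficiency, send variables without in-edges to the inner source of a zigzag,
and those without out-edges to the inner sink of a zigzag, whenever their level has
one. Send all others to the remaining vertex of their level.

Now replace each variable of level $r+2$ by an existential tuple in $R$. Replace each
$U$, at the place of its first variable, by existential variables $a$ and $\bar b\in R$
with $b_i=a$ for $i\in I(U)$. Equate $a$ with the neighbours of $U$ at level $0$, and
$\bar b$ with its neighbours at level $r+2$. This preserves truth: the first variable
of $U$ fixes the connecting path, and Prover can then use a fixed map of $U$ into that
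path. Eliminating equalities gives an instance over $\bA$.

In the other direction, replace $R(x_1,\ldots,x_r)$ by paths $Q_{\{i\}}$ from each $x_i$
to a common new endpoint, with all new variables existential and innermost. The
analysis above shows that this expresses $R$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:segment}}
Proposition~\ref{prop:digraph} shows that (i) and (ii) imply each other, and
Proposition~\ref{prop:self} shows that (i) implies (iii). Given a self-reducible $L$,
which is in Pspace, take the game from the last sentence of Lemma~\ref{lem:game} and
build $\bB$. By Propositions~\ref{prop:upper} and~\ref{prop:tidy}, $X$-CSP$(\bB_J)$ is
equivalent to $L$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:main}}
For (i), the following are self-reducible under suitably padded encodings: isomorphism
of vertex-coloured graphs; whether a formula has at least a given number of satisfying
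assignments; and truth of $\Sigma_k$ quantified Boolean formulas.

For the rest, let $L\notin{\rm P}$ be self-reducible and put
$L^*=\{w10^i:w\in L,\ i\geq0\}$. Ladner's construction \cite{Ladner} gives a set
$\Lambda$ of lengths, decidable in polynomial time in unary, such that
$\{x\in L^*:|x|\in\Lambda\}$ is not in P and $L^*$ has no polynomial-time Turing
reduction to it. This language is equivalent to
$\{(1^n,w):n\in\Lambda,\ |w|<n,\ w\in L\}$, which is self-reducible. For (ii) take
$L={\rm SAT}$. For (iii) do the same if ${\rm P}\neq{\rm NP}$, and otherwise take
$L={\rm QBF}$.
\end{proofof}

\subsection{Quantifier sets with a gap: proof of Theorem~\ref{thm:gap}}

A missing threshold lets one quantifier demand truth on two templates, while no
quantifier can demand truth on just one of them. We use this to admit only tidy
instances.

\medskip
\begin{proofof}{Theorem~\ref{thm:gap}}
Pspace contains every $X$-CSP and is closed under our reductions. Conversely, let
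$L\in{\rm Pspace}$ and build $\bB$ and $\bB^\dagger$. Choose $j\in X$ with $j\geq2$ and
$j-1\notin X$.

The template $\bA$ is the disjoint union of three \emph{zones}: $\bB_J$,
$\bB^\dagger_J$, and a set of $J$ elements on which all relations are full. We add $j$
new elements called \emph{switches}, one to each of the first two zones and $j-2$ to
the third. They occur only in a new relation ${\rm Sw}(u,v)$, which says that $u$ is a
switch and $v$ is a non-switch of the same zone.

A satisfying assignment of a connected instance stays in one zone. Call the first
arguments of Sw \emph{switch variables}. We reject if one of them also occurs in any
other argument position. If all switch variables have thresholds at most $j-2$, the
instance is true on the third zone.

Otherwise some switch variable $u$ has threshold at least $j$. No zone has $j$
switches. So the instance is false unless $u$ is its first variable and has threshold
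exactly $j$. In that case every switch must be a witness for $u$, and so all other
switch variables must have threshold $1$. If there are any such variables, then
$j\geq3$, so they can be satisfied in the third zone too. It remains to decide whether
the instance without its switch variables is true on both $\bB^\dagger_J$ and $\bB_J$.
We test tidiness and apply Proposition~\ref{prop:tidy}. Thus $X$-CSP$(\bA)$ reduces to
$L$.

To reduce $L$ to $X$-CSP$(\bA)$, take the instance of Proposition~\ref{prop:tidy} with
all thresholds changed to $J$. Prepend $\exists^{\geq j}u$, and add ${\rm Sw}(u,z)$ for
one key $z$. The result is false iff $w\in L$. The claim about digraphs follows from
Proposition~\ref{prop:digraph}.
\end{proofof}

\subsection{Bounded use of $\exists^{\geq2}$}

The graph classification of \cite{MMS} concerns $[2^m1^*]$-CSP, in which at most $m$
quantifiers $\exists^{\geq2}$ are followed only by existential ones. In contrast with
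Corollary~\ref{cor:main}, this fragment inherits the CSP dichotomy.

\begin{proposition}
For each finite $\bA$ and each $m$, the problem $[2^m1^*]$-CSP$(\bA)$ is in P or is
NP-complete.
\end{proposition}

\begin{proof}
It suffices to treat sentences with exactly $l\leq m$ counting quantifiers, followed by
an existential formula $\phi(x_1,\ldots,x_l)$. A strategy for these quantifiers has a
set $\sigma$ of $2^l$ outcomes. The formula $\phi$ holds at all of them iff it holds in
the power $\bA^\sigma$ at the $l$ coordinate functions, which are distinct. For fixed
$\sigma$ this problem is a finite-template CSP, up to many-one reductions.

Our problem is the union of these finitely many problems. Discard members until none is
contained in another. Each remaining member reduces to the union, by conjoining $\phi$
with the canonical formula of its pointed structure. So the union is NP-complete if some
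member is. Otherwise all members are in P by \cite{Bulatov,ZhukCSP}, and so is the
union.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined, for each finite set of counting quantifiers, the polynomial-time
Turing degrees that finite templates realise. Two questions remain.

The first concerns undirected graphs. There $\{1,2\}$-CSP$(\bH)$ is in P or NP-hard,
and for bipartite $\bH$ it is in P or Pspace-complete \cite{MS}. We have not been able
to decide whether each non-bipartite graph gives an NP-complete or a Pspace-complete
problem. By Corollary~\ref{cor:main}, a proof of this could not extend to digraphs
unless the polynomial hierarchy collapses.

The second concerns the reductions. Our algorithm queries its oracle adaptively, and we
do not know which many-one degrees occur.

\appendix

\section{Appendix}

\begin{proofof}{Lemma~\ref{lem:game}}
Take a polynomial-time many-one reduction $\theta$ from $L$ to a self-reducible language
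$L'$. If $L$ is self-reducible, let $L'=L$, and otherwise let $L'$ be QBF. Using a block
code, we may assume that $L'$ is binary. We clock its self-reduction so that, whatever
answers it receives, it asks only shorter queries, and at most $q(n)$ of them on inputs
of length at most $n$. Here $q\geq1$ is a polynomial.

\smallskip\noindent\emph{A game for $L'$.} We use the standard game of claim and
challenge. On a word $v$ of length $n$, Claimant and Doubter play $n+1$ rounds. The
current \emph{claim} is either void or a pair $(u,b)$, asserting that $b$ is the truth
value of $u\in L'$. The initial claim is $(v,1)$.

In each round Claimant first writes a string $\alpha$ of $q(n)$ bits. It is \emph{valid}
if the self-reduction on $u$, with these bits as answers, outputs $b$, and all unused
bits are $0$. Doubter then writes a number $i$ using $q(n)$ bits. The new claim consists
of the $i$th query and $\alpha_i$, and is void if there is no $i$th query. A void claim
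stays void, and only the zero string is valid for it. Claimant wins iff all her strings
are valid.

For a false claim, every valid string contains a wrong answer. For a true claim, exactly
one valid string contains none. Claims get shorter in each round. So, provided that her
earlier strings were valid, Claimant wins from the start of a round iff the claim is true
or void, and she then has exactly one winning string. It follows that she never has two
winning choices for a bit. It also follows that the winner from any intermediate position
can be found in polynomial time with oracle $L'$. We check the completed strings for
validity. If Claimant is writing, we check the claim and compare her bits with the true
answers. If Doubter is writing, we check each claim that he can still select.

Insert dummy moves so that the players alternate single bits. Claimant's dummy bits must
be $0$, and Doubter's are ignored. We allow any even total number of moves above a
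sufficiently large polynomial in $n$, with Claimant moving last. For all other totals she
loses. Thus she moves when the number of remaining moves is odd. The winner of a finished
play $x$ can now be found from $v\#x$ in polynomial time and linear space simultaneously.

\smallskip\noindent\emph{The sweeping game.} We describe a machine whose head sweeps back
and forth over a tape of fixed length. A letter of $\Gamma$ is a tape symbol together with
the state just after writing it. The state records the direction of the sweep. The map
$\delta$ makes a step within a sweep, and $\delta_a$ makes the first step after a turn.
The accepting state has $k=0$, and the machine rejects by running forever. There are two
\emph{choice states}, with $k=1$ and $k=2$. In all other states $\delta_0=\delta_1$, and
$k=2$ unless the state is accepting.

A position in a choice state is \emph{legal} if its tape is $v\#x$ followed by $r\geq1$
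blanks, where $v,x$ are binary, and $k=1$ iff $r$ is odd. The sweep from a choice state
checks these regular conditions, and writes $a$ on the first blank. If the position was
illegal, the machine rejects. Otherwise the return sweep ends in the appropriate choice
state, or starts the verification if no blank remains. The verification is deterministic,
and accepts iff Claimant has won. We clock it so that its number of sweeps is a fixed
polynomial in the length of the tape.

An illegal choice position is not won. A legal one is won iff Claimant wins from the
corresponding position, and its profile then depends only on $r$ and the length of the
tape. At a won position with $k=1$, exactly one successor is won. From any other position,
including one that the machine could never reach, we simulate at most $t$ deterministic
sweeps, stopping at acceptance or at a choice state. Hence the game is uniform, and
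$G_t(p)$ is decidable in polynomial time with oracle $L'$ for every $p$. This proves the
last sentence of the lemma.

Finally, let $\Gamma_0$ and $\Gamma_1$ consist of the letters carrying two special initial
states. The sweep from the first state only changes it to the second. From the second, the
machine checks that the tape holds a word $w$ followed by a prescribed, polynomially
bounded number of blanks, and rejects otherwise. This number is chosen to leave room both
for computing $\theta(w)$ and for an allowed total number of moves. The machine then
replaces the tape by $\theta(w)\#$ followed by blanks, and enters the legal choice state.
So a position in $\Gamma_0^+$ or $\Gamma_1^+$ is won iff it has this form with $w\in L$, and
the length of its profile is polynomially bounded and computable in polynomial time. This
gives (i) and (ii).
\end{proofof}

\end{document}
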